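\documentclass[a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bt}{\mathbf{t}}
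\newcommand{\pri}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\mt}{{\widetilde{\m}}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\ct}{\widetilde{\chi}}
\newcommand{\sbar}{{\bar\sigma}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Mel}{Mel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{$P$-adic $L$-functions of Bianchi modular forms\\ of arbitrary finite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

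\begin{abstract}
Williams attached a $p$-adic $L$-function to every Bianchi cusp form of small slope by lifting its modular symbol to an overconvergent one. We remove the bound on the slope. For any prime $p$ and any regular $p$-stabilised newform of finite slope, we prove that the overconvergent eigensymbols form a line, and that this line gives a non-zero $p$-adic $L$-function. The control theorem holds exactly when the refinement of the Galois representation is non-critical. No base-change or residual hypothesis is needed. We also show that regularity cannot be dropped.
\end{abstract}

\section*{Introduction}

Let $K$ be an imaginary quadratic field, and let $\Phi$ be a cuspidal Bianchi eigenform of weight $(k,k)$ and level $\Omega_1(\n)$, with $U_\pri$-eigenvalues $a_\pri$ for $\pri|p$. Following Pollack and Stevens \cite{PS11}, Williams \cite{Wil17} proved that if
\begin{equation}\label{small}
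v(a_\pri)<(k+1)/e_\pri\qquad\text{for all }\pri|p,
\end{equation}
then the modular symbol of $\Phi$ lifts uniquely to an eigensymbol with values in a space $\cD_{k,k}$ of locally analytic distributions. The value of the lift at $\{0\}-\{\infty\}$ gives the $p$-adic $L$-function of $\Phi$. If $p$ is not split, (\ref{small}) excludes half of the range of slopes. If $p$ is split, it excludes three of the four $p$-stabilisations of an ordinary newform of level prime to $p$.

Here we treat all finite slopes. A \emph{refined newform} is a $p$-stabilised cuspidal newform with every $a_\pri\neq0$. It is \emph{regular} if the Hecke polynomials used to stabilise it have distinct roots. For a $p$-adic embedding $\sigma$ of $K$, it is \emph{$\sigma$-critical} if, in its Galois representation, the Frobenius eigenline given by $a_\pri$ equals the Hodge line at $\sigma$ (Definition \ref{critical}). Forms satisfying (\ref{small}) are never $\sigma$-critical. In the following theorems $p$ is any prime.

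\begin{intro}[The Control Theorem]\label{A}
Let $\Phi$ be a regular refined newform.
\begin{itemize}
\item[(i)] The $\Phi$-eigenspace of the Hecke operators in $\Symb_{\Omega_1(\n)}(\cD_{k,k})$ is one-dimensional.
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is not $\sigma$-critical for either $\sigma$;
\item[(b)] specialisation from overconvergent to classical symbols is an isomorphism on the generalised $\Phi$-eigenspaces;
\item[(c)] the modular symbol of $\Phi$ lifts to an overconvergent Hecke eigensymbol.
\end{itemize}
\end{itemize}
\end{intro}

\begin{intro}\label{B}
For a regular refined newform $\Phi$, this eigenline defines a non-zero locally analytic distribution $\mu_p$ on $\Cl(K,p^\infty)$, canonical up to a scalar and admissible of order $(e_\pri v(a_\pri))_{\pri|p}$. If (a) holds, then $\mu_p$ interpolates the critical $L$-values of $\Phi$ by the same formula as in small slope. Otherwise $\mu_p$ vanishes at every character in the range of interpolation.
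\end{intro}

One would like Theorem \ref{A}(i) for every refined newform. This is false, already when equality holds in (\ref{small}).

\begin{intro}\label{C}
Suppose that $p$ is not split. Let $\Phi$ be a stabilisation of a newform of level prime to $p$ whose linearised crystalline Frobenius at $\pri$ is scalar. Then the $\Phi$-eigenspace contains a plane that is killed by specialisation.
\end{intro}

An example is the base change of an elliptic curve over $\Q$, without CM by $K$, at an inert prime of good reduction with $a_p=0$. We do not determine the exact dimension of the eigenspace for irregular forms, nor whether their classical symbols lift when (\ref{small}) fails.

The proof uses the degree two cohomology $\cM$ in families, which is a module over the weight ring $L[[w_\sigma,w_\sbar]]$. We factorise $w_\sigma=b_\sigma c_\sigma$ in the Hecke algebra. Here $b_\sigma$ measures the relative position of the two lines above, and $c_\sigma$ measures the failure to be de Rham. We then show that $\cM/(c_\sigma,c_\sbar)\cM$ is the classical cohomology, which is a line. So $\cM$ is the local ring of a plane curve, and duality gives multiplicity one in degree one. Classical points need not be dense in Bianchi families, so we construct the factorisation on the unitary group $U(2,2)$ and transfer it through the boundary.

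\medskip\noindent
\textbf{Comparison to relevant literature:} The closest result is due to Barrera Salazar and Williams \cite{BW21a}. They construct critical slope $p$-adic $L$-functions for regular \emph{base-change} forms, assuming decency and a smoothness property of the parallel weight eigenvariety. Their classes are eigensymbols, so their distributions are multiples of ours. Barrera Salazar, Graham and Williams \cite{BGW26} describe the cohomology in families, assuming the control theorem at $\Phi$. Over $\Q$, the models for Theorems \ref{A} and \ref{B} are \cite{PS13}, \cite{Bel12} and \cite{BE10}; for Hilbert modular forms see \cite{BH24} and \cite{Hsu19}. A failure of multiplicity one at scalar Frobenius in weight one is studied in \cite{BMP25}.

The use of the boundary of $U(n,n)$ comes from \cite{HLTT16}, \cite{Sch15} and \cite{ACC23}. Section \ref{transfer} follows the strategy of McDonald \cite{McD25}, who proves triangulinity on eigenvarieties for split $p$ under residual hypotheses. In that setting, the implication from (a) to (b) is closely related to his theorem. We reach non-split primes through Lemma \ref{lie}. We avoid residual hypotheses by using the preprint \cite{AHTW26} of A'Campo, Hevesi, Thorne and Whitmore, quoted in Theorems \ref{galois} and \ref{vanishing}. The equation $w=bc$ is the rank two case of the local model of Breuil, Hellmann and Schraen \cite{BHS19}. A relation between theta operators and Fontaine's operator is central to the work of Pan \cite{Pan22} on modular curves.

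\section{Bianchi Modular Forms}

\begin{notation}
Put $K_p=K\otimes\Q_p$ and $\cO_p=\cO_K\otimes\Z_p$, let $e_\pri$ be the ramification index, and normalise $v(p)=1$. Let $L/\Q_p$ be a sufficiently large finite extension, and let $\Sigma=\{\sigma,\sbar\}$ be the embeddings $K\to L$. Each induces a prime above $p$. A character of $K_p^\times$ or $K_\pri^\times$ is \emph{algebraic} if it is a product of integral powers of embeddings. Uniformisers correspond to geometric Frobenius elements, so the cyclotomic character is $\varepsilon(x)=N(x)|N(x)|_p$. Hodge--Tate weights are normalised by $\wt_\sigma(\varepsilon)=-1$. We take $\log p=0$.
\end{notation}

\subsection{Definitions}
As in \cite{BW21a}, $\Omega_1(\n)$ consists of the matrices congruent to $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ modulo $\n$. Throughout, $\Phi$ has weight $(k,k)$ and level $\Omega_1(\n)$. It is obtained from a cuspidal newform by stabilising at each $\pri|p$ not dividing the level, and every $a_\pri$ is non-zero.

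Fix a finite set $S$ of rational primes containing those that divide $N(\n)$ or ramify in $K$, and at least one prime other than $p$. We use the Hecke operators away from $S$ and the $U_\pri$. Let $\m$ be the maximal ideal attached to $\Phi$. A subscript $\m$ denotes the generalised eigenspace, and $[\m]$ denotes the eigenspace.

Let $H^i_\cl$ be the $\m$-part of the compactly supported cohomology with coefficients in $V_{k,k}^*(L)$. By \cite{Har87} and newform theory, it vanishes unless $i\in\{1,2\}$. In these degrees it is a line if $\Phi$ is regular. If $p$ is not split and $\Phi$ is irregular, it is a plane on which $U_\pri$ is not semisimple and the operators away from $p$ are scalars.

\subsection{Galois Representations}
\begin{thm}[\cite{HLTT16}, \cite{Sch15}, {\cite[\S1.2]{AHTW26}}]\label{galois}
There is a semisimple representation $\rho:G_K\to\GL_2(L)$ attached to $\Phi$. At each $\pri|p$ it is de Rham with weights $\{0,k+1\}$, and its Weil--Deligne representation agrees with the local Langlands parameter of $\Phi$ up to semisimplification.
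\end{thm}

The representation $\rho$ is absolutely irreducible. Otherwise it would be a sum of algebraic Hecke characters, contradicting cuspidality. The module $D_{\mathrm{pst}}(\rho|_{G_\pri})$ is, up to semisimplification, a sum of two characters. One is unramified with Frobenius eigenvalue $a_\pri$. If $\Phi$ is regular the two characters are distinct, and this one defines a rank one subobject, the \emph{refinement}.

\begin{defn}\label{critical}
Let $\Phi$ be regular and let $\sigma$ induce $\pri$. We say that $\Phi$ is \emph{$\sigma$-critical} if the line in $D_{\mathrm{dR}}(\rho|_{G_\pri})_\sigma$ given by the refinement is $\Fil^{k+1}$.
\end{defn}

By weak admissibility this forces $v(a_\pri)\geq(k+1)/e_\pri$. For split $p$, it holds exactly when $v(a_\pri)=k+1$ and $\rho|_{G_\pri}$ is a direct sum of two characters.

\section{Overconvergent Cohomology}

\subsection{Modules of Distributions}\label{modules}
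Let $G$ be $\mathrm{Res}_{K/\Q}\GL_2$ or the group $U(2,2)$ of Section \ref{transfer}. Let $T$ be the diagonal torus, $N$ the upper unipotent subgroup and $B^-$ the lower Borel subgroup. Put $N_0=N(\Z_p)$ and $T^+=\{t\in T(\Q_p):tN_0t^{-1}\subset N_0\}$. The level at $p$ is the group $I\subset G(\Z_p)$ of matrices that are upper triangular modulo every $\pri|p$. Lie algebras are tensored with $L$, except when we take $p$-adic absolute values of determinants. We write $\cU(-)$ for enveloping algebras and $D(-)$ for distribution algebras.

Let $\chi:T(\Q_p)\to A^\times$ be continuous, where $A$ is a local Artinian or affinoid $L$-algebra. Consider the locally analytic functions on $G(\Q_p)$ with $f(gb)=\chi(b)f(g)$ for $b\in B^-$. Their duals form an equivariant sheaf on $G(\Q_p)/B^-(\Q_p)$. Let $\cD(\chi)$ be its module of sections over $\cB=N_0B^-/B^-$. It carries actions of $I$ and $T^+$. It contains the lowest weight Verma module $\Ver(\chi)$, generated by the Dirac distribution $\mathbf v$ at the identity.

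For $t\in T^+$, the operator $U_t=\sum_{n\in N_0/tN_0t^{-1}}nt$ acts on cohomology. The usual integrally normalised operator is $\chi(t)^{-1}U_t$. We absorb eigenvalues into $\chi$, so \emph{all our maximal ideals contain every $U_t-1$}. We use two standard facts; see \cite{Urb11}, \cite{Han17} and, for quasi-split groups, \cite{BW21b}. They hold for usual, compactly supported and boundary cohomology.
\begin{itemize}
\item[(F1)] Over a small affinoid of weights, the cohomology of slope $\leq h$ is computed by a perfect complex, compatibly with base change. Completing at an eigensystem defines cohomology over the completed local ring of weight space. This is the limit of the generalised eigenspaces over the Artinian quotients.
\item[(F2)] At locally algebraic dominant weights far enough from the walls, the cohomology of slope $\leq h$ is classical.
\end{itemize}
The reason for (F2) is that the other terms of the BGG resolution have larger slope. Both facts therefore also hold for the cokernel of the BGG map of one simple root, if we fix the corresponding component of the weight and stay far from the other walls.

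\begin{lem}\label{flat}
Let $Z$ be a compact $p$-adic Lie group with Lie algebra $\fz$. Let $V$ be a finite successive extension of modules $\cU(\fz)/\cU(\fz)\mathfrak a$, for subalgebras $\mathfrak a\subset\fz$. Then $\mathrm{Tor}_i^{\cU(\fz)}(D(Z),V)=0$ for $i>0$.
\end{lem}
\begin{proof}
The Poincar\'e lemma along $\mathfrak a$ holds for germs of analytic functions. As $Z$ is totally disconnected, $H^i(\mathfrak a,C^{\mathrm{la}}(Z,L))=0$ for $i>0$. Dualising this complex of spaces of compact type gives $H_i(\mathfrak a,D(Z))=0$.
\end{proof}

Let $V$ be a finite length lowest weight module for $\mathrm{Res}_{K/\Q}\GL_2$, with a compatible action of $B^-$. As in \cite{OS15}, put $\cD(V)=D(N_0)\otimes_{\cU(\Lie N)}V$. Then $\cD(\Ver(\chi))=\cD(\chi)$. A simple $V$ is a tensor product of two factors, each finite-dimensional or Verma. So it has a finite resolution by Verma modules, and $\cD(-)$ is exact by Lemma \ref{flat}. For a torus we put $\cD(V)=V$.

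\subsection{Boundary Cohomology}
Let $P=M\ltimes U\supset T$ be a rational Borel subgroup of $\GL_2$, or a rational Siegel parabolic of $U(2,2)$. In both cases $U$ is abelian. Let $X_P$ be the corresponding open stratum of the Borel--Serre boundary. The set $P(\Q_p)\backslash G(\Q_p)/I$ is represented by elements $\tau$ of the Weyl group of $G(\Q_p)$, modulo that of $M$. Write $P^\tau=\tau^{-1}P\tau$ and $\fu^\tau=\Lie U^\tau$. For Artinian $A$, define
\[
\Ver_j=A\cdot\cU(\Lie P^\tau)\,\cU_{<j}(\Lie G)\,\mathbf v,\qquad
V^b_{\tau,j}=H^b(\fu^\tau,\Ver_j)\otimes\big|\det{}_{\Lie(N\cap U^\tau)}\big|^{-1},
\]
where the last factor is a smooth character of $T(\Q_p)$.

\begin{prop}\label{boundary}
The Hecke algebra of $M$ away from $S$ acts on $H^*(X_P,\cD(\chi))$, and that of $G$ acts through the Satake transform. Let $\m_M$ be a maximal ideal for the former and the $U_t$. The cochains on $X_P$ have a filtration indexed by $\tau$. For large $j$, the $\m_M$-part of the cohomology of the $\tau$-th graded piece is the abutment of a spectral sequence
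\[
E_2^{a,b}=\bigoplus_g H^a\big(X_{M,g},\cD(V^b_{\tau,j})\big)_{\m_M}.
\]
Here $g$ runs over the double cosets for $P$ and the tame level, and $X_{M,g}$ is the corresponding locally symmetric space for $M$. The same holds with compact supports. Everything is natural in $A$ and, after increasing $j$, in maps of Verma modules.
\end{prop}

\begin{proof}
Fix $t_0\in T^+$ contracting each root space of $N$ by at least a factor $p$. Consider modules that are the sum of a finite-dimensional part on which $U_{t_0}-1$ is nilpotent and a part on which it is bijective. They are stable under kernels, cokernels and extensions, and taking the first summand is exact. The steps below show that all our cohomology groups are of this kind, since those for $M$ are.

\emph{Step 1: the filtration.} The stratum is a disjoint union of pieces indexed by $(\tau,g)$. The set $\tau\cB$ meets the orbit $P\tau B^-/B^-$, and any other $P$-orbit that it meets contains this one in its closure. The operator $U_t$ subdivides translates of $\cB$. It is therefore triangular if we order the $\tau$ by the dimension of the orbit. Put $Z=N_0\cap P^\tau$. After conjugation by $\tau$, the diagonal term is $\sum_{n\in Z/tZt^{-1}}nt$, acting on the cohomology of level $P_0=I\cap P^\tau$.

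\emph{Step 2: truncation.} Let $\cD_j\subset\cD(\chi)$ be the annihilator of the functions on $N_0$ that vanish to order $j$ along $Z$. It is stable under $P_0$ and $T^+$, and $\cD_j=D(Z)\otimes_{\cU(\fz)}\Ver_j$. On $r$-analytic functions vanishing to order $j$ along $Z$, the elements of $P_0t_0^iP_0$ have norm at most $C^ip^{-j(i-r)}$ for $i\geq r$, with $C$ depending only on $\chi$. On a finite cochain complex, $U_{t_0}$ lifts to a matrix over $\Z[P_0t_0P_0]$. For large $j$, independently of $r$, its geometric series converges on cochains with values in $\cD(\chi)/\cD_j$. So $U_{t_0}-1$ is invertible there, and we may replace $\cD(\chi)$ by $\cD_j$.

\emph{Step 3: the fibres.} Each piece is a torus bundle over $X_{M,g}$. The fundamental group of the fibre is a lattice $\Gamma_U$ with $\Gamma_U\otimes\Z_p=U_0:=I\cap U^\tau$. The Koszul resolutions of $L$ and of the algebra $D^\infty(U_0)$ of smooth distributions give
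\[
H^b(\Gamma_U,\cD_j)=\Ext^b_{D(U_0)}(L,\cD_j)=e_{U_0}\Ext^b_{D(U_0)}(D^\infty(U_0),\cD_j)=e_{U_0}H^b(\fu^\tau,\cD_j),
\]
where $e_{U_0}$ is the Haar idempotent. This is independent of the tame level. Hence $U(\A_f^S)$ acts unipotently on the cohomology of the tower of tame levels. Being a union of compact groups, it acts trivially. This proves the first assertion.

The complex computing $H^*(\fu^\tau,\cD_j)$ is obtained from that of $\Ver_j$ by applying $D(Z)\otimes_{\cU(\fz)}-$. The latter complex is finite free over $\cU(\fz)$. Its cohomology groups are killed by $\fu^\tau$ and are finite length lowest weight modules for $M^\tau$. Lemma \ref{flat} gives
\[
H^b(\fu^\tau,\cD_j)=D(Z)\otimes_{\cU(\fz)}H^b(\fu^\tau,\Ver_j).
\]
Applying the Haar idempotent of $Z_U=Z\cap U^\tau$ replaces $Z$ by $Z\cap M^\tau$. All of $U_0$ then acts trivially, because $U_0\cap B^-$ acts trivially on $H^b(\fu^\tau,\Ver_j)$. Finally, the sum over $Z_U/tZ_Ut^{-1}$ multiplies the action of $t$ by the index $[Z_U:tZ_Ut^{-1}]$. Thus $H^b(\Gamma_U,\cD_j)=\cD(V^b_{\tau,j})$, and we take the Leray spectral sequence.
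\end{proof}

From now on $Y$ denotes a Bianchi threefold of level $I$ at $p$.

\begin{cor}\label{interior}
At an eigensystem with absolutely irreducible Galois representation, the map $H^*_c(Y,\cD(V))\to H^*(Y,\cD(V))$ is an isomorphism for every $V$. Both sides are concentrated in degrees $1$ and $2$.
\end{cor}
\begin{proof}
We reduce to Verma modules. By Proposition \ref{boundary}, every boundary eigensystem comes from a pair of $p$-adic Hecke characters. Finally, $H^0_c$ and $H^3$ vanish.
\end{proof}

\subsection{Families of Bianchi Modular Symbols}
Let $\chi=(\chi_1,\chi_2)$, where $\chi_1$ is unramified with $\chi_1(\varpi_\pri)=a_\pri^{-1}$, and $(\chi_1\chi_2\varepsilon)^{-1}=\det\rho$ on $K_p^\times$. Take the tame level of $\Omega_1(\n)$. We identify modular symbols with $H^1_c$, and move the $p$-part of the nebentypus into the weight as usual. This gives
\[
\Symb_{\Omega_1(\n)}(\cD_{k,k})_\m=H^1_c(Y,\cD(\chi))_\m .
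\]
For $J\subset\Sigma$ put $\chi_J=\chi\prod_{\sigma\in J}\sigma(t_1/t_2)^{k+1}$. For $\sigma\notin J$ there is an injection $\theta_\sigma:\cD(\chi_{J\cup\{\sigma\}})\to\cD(\chi_J)$, sending $\mathbf v$ to $E_\sigma^{k+1}\mathbf v$, where $E_\sigma$ is the positive root vector at $\sigma$. The BGG complex
\begin{equation}\label{bgg}
0\to\cD(\chi_\Sigma)\to\cD(\chi_\sigma)\oplus\cD(\chi_\sbar)\to\cD(\chi)
\end{equation}
resolves the dual of the locally polynomial functions of degree at most $(k,k)$. The $\m$-part of the cohomology of this dual is $H^*_\cl$, and the induced map is specialisation.

Put $R=L[[w_\sigma,w_\sbar]]$ and $\chi_{J,R}=\chi_J\exp\big(\sum_{\sigma\in\Sigma}w_\sigma\log\sigma(t_2)\big)$. The map $\theta_\sigma$ extends over $R/w_\sigma$. Define
\[
\cM_J=H^2(Y,\cD(\chi_{J,R}))_\m,\qquad \cM=\cM_\emptyset,\qquad
\cM^\sigma=\coker\big(\theta_\sigma:\cM_\sigma/w_\sigma\to\cM/w_\sigma\big).
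\]
Let $\EE$ be the local $R$-algebra generated by the Hecke operators on $\cM$. Since $H^2$ is right exact,
\begin{equation}\label{classical}
H^2_\cl=\cM\big/\big(\ker(\cM\to\cM^\sigma)+\ker(\cM\to\cM^\sbar)\big).
\end{equation}
In particular $\cM\neq0$. The next statement is well known; compare \cite{Han17} and \cite{BW21a}.

\begin{prop}\label{cm}
The $\m$-part of the cohomology of $\cD(\chi_{J,R})$ is computed by an injection $R^d\to R^d$ in degrees $1$ and $2$. Hence $\cM_J$ is zero or Cohen--Macaulay of dimension one. The module $\cM^\sigma$ has finite length.
\end{prop}
\begin{proof}
By Corollary \ref{interior}, the minimal complex lies in degrees $1$ and $2$, and the boundary does not contribute near $\m$. The non-parallel weights satisfying (F2) are Zariski dense in every neighbourhood of our weight. They carry no cuspidal cohomology \cite{Har87}. So the complex is generically exact. The same argument for $\coker\theta_\sigma$ shows that $\cM^\sigma$ is torsion over $R/w_\sigma$.
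\end{proof}

\section{Transfer to a Unitary Group}\label{transfer}

In this section and the next we fix $\sigma$ and the prime $\pri$ that it induces. We do not assume that $\Phi$ is regular unless we say so.

\subsection{Notation and Preliminaries}
Let $G=U(2,2)$ be the unitary group of the antidiagonal skew-Hermitian form with entries $1,1,-1,-1$ on $\cO_K^4$. Its torus consists of the $\mathrm{diag}(t_1,\dots,t_4)$ with $t_{5-i}=\bar t_i^{-1}$. Through $\sigma$ we identify $\Lie G$ with $\mathfrak{gl}_4$. Let $P$ be the stabiliser of the plane spanned by the second and fourth basis vectors. Then
\[
\fu=\langle E_{21},E_{23},E_{41},E_{43}\rangle .
\]
We identify $M$ with $\mathrm{Res}_{K/\Q}\GL_2$ through rows and columns $1$ and $3$. Its positive root vectors at $\sigma$ and $\sbar$ are $E_{13}$ and $E_{24}$. Let $X$ be the locally symmetric space for $G$, of real dimension $8$. We take a neat tame level, hyperspecial outside $S$, whose intersection with $P$ projects into the tame level of $\Phi$.

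The \emph{parameter} of a character $\ct_1(t_1)\ct_3(t_3)$ of $T(\Q_p)$ is the tuple of characters of $K_p^\times$ given by
\[
\delta_1=\ct_1^{-1},\qquad\delta_3=\ct_3^{-1}\varepsilon^{-2},\qquad\delta_{5-i}(y)=\delta_i(\bar y)^{-1}\varepsilon(y)^{-3}.
\]

Let $\eta=\varepsilon^{-m}\cdot(\eta_0\circ N)$, where $\eta_0$ is a Dirichlet character of $p$-power conductor. We take the integer $m\geq2$ and the order of $\eta_0$ sufficiently large. Put
\[
\rho_1=\rho\otimes\eta,\qquad\rho_2=\rho_1^{c,\vee}\otimes\varepsilon^{-3},\qquad\psi_J=\chi_J\cdot(\eta^{-1}\circ\det).
\]
Let $\m_M$ be the twist of $\m$ by $\eta$. Let $\mt$ be its pullback to the Hecke algebra of $G$, generated by the $U_t$ and the spherical operators at split primes outside $S$. The Galois representation of $\mt$ is $\rho_1\oplus\rho_2$.

Write $\alpha_1=\psi_{J,1}^{-1}$ and $\alpha_2=\psi_{J,2}^{-1}\varepsilon^{-1}$. Put $n=n_J=\wt_\sigma(\alpha_1)+\wt_\sbar(\alpha_2)-3$, and define $\ct_J$ by
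\begin{equation}\label{psi}
\psi_J(t_1,t_3)=\ct_J(t)\,\sigma(t_1/t_2)^n\,\varepsilon(t_3).
\end{equation}
Its parameter $(\bar\delta_i)$ has $\bar\delta_1=\alpha_1\sigma^n$ and $\bar\delta_3=\alpha_2\sbar^n$. The weights $h_i=\wt_\sigma(\bar\delta_i)$ satisfy
\begin{equation}\label{weights}
\{h_2,h_3\}=\{m,m+k+1\},\qquad\{h_1,h_4\}=\{2-m-k,\,3-m\},\qquad h_2-h_1=n>0,
\end{equation}
and $h_2<h_3$ exactly when $\sigma\notin J$. Modulo algebraic characters, the $\bar\delta_i$ do not depend on $J$. As $\eta_0$ has large order, $\bar\delta_i/\bar\delta_j$ is not algebraic on $K_\pri^\times$ when $i-j$ is odd. If $\Phi$ is regular, this holds for all $i\neq j$.

Put $\Rt=L[[x_1,\dots,x_4]]$ and $w=x_3-x_2$. For a quotient $A$ of $\Rt$, let
\[
\ct_{J,A}=\ct_J\exp\Big(\sum_i x_i\log\sigma(t_i)\Big).
\]
Its parameter has $\sigma$-weights $h_i+x_i$. Define a surjection $\Rt\to R$ by
\[
x_1,\ x_2,\ -x_4\longmapsto-w_\sbar/2,\qquad w\longmapsto w_\sigma .
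\]
Over $R$, the right side of (\ref{psi}) becomes $\chi_{J,R}\cdot(\eta_R^{-1}\circ\det)$, where $\eta_R=\eta\exp(\tfrac12w_\sbar\log\varepsilon)$ is a global character.

We have $n_\sigma=n_\emptyset+k+1$ and $\ct_\sigma=\ct_\emptyset\cdot(t_2/t_3)^{k+1}$. So if $w=0$ in $A$, there is an injection
\[
\theta:\cD(\ct_{\sigma,A})\to\cD(\ct_{\emptyset,A}),\qquad\mathbf v\mapsto E_{23}^{k+1}\mathbf v .
\]
Its cokernel is dual to the functions that are locally polynomial of degree at most $k$ in the direction $E_{23}$.

\subsection{A Lie Algebra Computation}
Bianchi families lie in degree $2$, and the middle degree of $X$ is $4$. We therefore need $\fu$-cohomology in degree $2$. If $p$ is not split, the cosets $\tau$ give degrees $0,1,3,4$ at generic weights. The next lemma produces degree $2$ on the hyperplane $x_1=x_2$, where the Verma module is reducible.

Grade the complex $C=\bigwedge\fu^*\otimes\Ver(\ct_{J,A})$ by the action of $E_{11}+E_{33}$, with $\mathbf v$ in grade $0$.

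\begin{lem}\label{lie}
In grade $n+1$ we have $H^b(C)=0$ for $b>2$, and $H^2(C)$ is the Verma module for $M$ over $A/(x_2-x_1)$ generated by
\[
\xi=E_{21}^*\wedge E_{23}^*\otimes E_{12}^{n-1}\mathbf v .
\]
If $w=0$ in $A$, then $\theta$ sends the generator for $J=\{\sigma\}$ to a non-zero rational multiple of $E_{13}^{k+1}\xi$.
\end{lem}

\begin{proof}
Top cohomology commutes with base change, so for the first statement we take $A=\Rt$. Put $x=x_2-x_1$. We have
\begin{equation}\label{sl2}
E_{21}E_{12}^j\mathbf v=j(n+x-j)E_{12}^{j-1}\mathbf v .
\end{equation}
The cochain $\xi$ is a cocycle, and $\pm nx\xi$ is the differential of $E_{23}^*\otimes E_{12}^n\mathbf v$.

Identify $\bigwedge^b\fu^*$ with a twist of $\bigwedge^{4-b}\fu$. The element $E_{24}$ acts injectively on $C$, so $C/E_{24}C$ computes the homology of $\fu+\langle E_{24}\rangle$. This algebra has the ideal $\mathfrak r=\langle E_{21},E_{23},E_{24}\rangle$, with quotient $\mathfrak q=\langle E_{41},E_{43}\rangle$. The Verma module is free over $L[E_{23},E_{24}]$, with coinvariants
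\[
\bigoplus_{j\geq0}A\otimes\cU(\langle E_{13},E_{14},E_{34}\rangle)\,E_{12}^j\mathbf v .
\]
On these coinvariants $E_{21}$ commutes with the copy of $\mathfrak{gl}_3$ on the indices $1,3,4$. By (\ref{sl2}), the homology of $\mathfrak r$ therefore consists of two Verma modules for this $\mathfrak{gl}_3$. The group $H_0$ is generated over $A/x$ by $E_{12}^{n-1}\mathbf v$, and $H_1$ is generated over $A$ by $E_{21}\otimes\mathbf v$. After adding $(1,2,3)$, their residual lowest weights are $(h_2,h_3,h_4)$ and $(h_1,h_3,h_4)$ respectively.

Grade $n+1$ corresponds to the part of their $\mathfrak q$-cohomology on which $E_{11}+E_{33}+3$ is residually $h_2+h_3$. For $H_1$, the Casselman--Osborne lemma only allows sums of two of $h_1,h_3,h_4$. By (\ref{weights}) these are too small, so $H_1$ contributes nothing. For $H_0$, the value $h_2+h_3$ is the smallest one in the cochain complex. The corresponding part is $(A/x)[E_{13}]E_{12}^{n-1}\mathbf v$, in cohomological degree $0$.

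Thus, in grade $n+1$, the cohomology of $C/E_{24}C$ lies in degree $2$ and is free over $(A/x)[E_{13}]$ on $\xi$. The element $E_{24}$ lowers the $E_{44}$-weight, which is bounded above on $C$. The long exact sequence now shows that $H^b(C)=0$ for $b\neq2$. It also shows that $E_{24}$ is injective on $H^2(C)$ and that $\xi$ generates this group. So $H^2(C)$ is free over $(A/x)[E_{13},E_{24}]$ on $\xi$.

For the last statement take $n=n_\emptyset$. As $[E_{12},E_{23}]=E_{13}$, we have
\[
E_{12}^{n+k}E_{23}^{k+1}\mathbf v=\frac{(n+k)!}{(n-1)!}E_{13}^{k+1}E_{12}^{n-1}\mathbf v+E_{23}y
\]
with $y\in\cU(\langle E_{12},E_{13},E_{23}\rangle)\mathbf v$. Since $\mathfrak q$ kills $y$, the last term contributes the coboundary $\pm d(E_{21}^*\otimes y)$.
\end{proof}

\subsection{The Transfer Map}
\begin{prop}\label{summand}
For each quotient $A$ of $\Rt$ there is a Hecke-stable direct summand $B^i_J(A)$ of $H^i(\partial X,\cD(\ct_{J,A}))_\mt$, compatible with $\theta$, with change of $A$ and with connecting maps. It vanishes for $i>4$. There is a natural Hecke-equivariant surjection $B^4_J(A)\to\cM_J\otimes_{\Rt}A$, which carries $\theta$ to a non-zero multiple of $\theta_\sigma$.
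\end{prop}

\begin{proof}
By (F1) we may take $A$ Artinian. We apply Proposition \ref{boundary}. Suppose that a simple constituent of $V^b_{\tau,j}$, with central character $\omega$, contributes at $\m_M$. Let $\gamma\in K^\times$ be close to $1$ at the primes of $S\setminus\{p\}$, and view it in the centre of $M$. Since $U_\gamma$ has eigenvalue $1$, the scalar $\omega(\gamma)$ is the eigenvalue of $\gamma$ as a Hecke operator away from $S$. The same is true of $\psi_J(\gamma)$. Such $\gamma$ are dense in $K_p^\times$, so $\omega$ is the central character of $\psi_J$.

Evaluate at $z(y)=\mathrm{diag}(y,y^{-1},y,y^{-1})$ for $y\in\Z_p^\times$. The value $\omega(z(y))$ is $\ct_J(\tau^{-1}z(y)\tau)$ times an integral power of $y$. The character $\eta_0$ enters $\ct_J$ through $N(t_1t_3)$. On $\tau^{-1}z(y)\tau$ this equals $y^4$ for the trivial coset, and $1$ or $y^{-4}$ for the others. As $\eta_0$ has large order, only $\tau=1$ contributes. Then (\ref{psi}) shows that only grade $n+1$ contributes.

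The module $\Ver_{j+1}/\Ver_j$ is free over $L[E_{23}]$, with coinvariants in grade $j$. So its $\fu$-cohomology lies in grades at least $j+1$. For $j>n$ we may therefore replace $\Ver_j$ by the whole Verma module and use Lemma \ref{lie}. After twisting by $|t_2/t_3|^{-1}$, the torus acts on $\xi$ by the right side of (\ref{psi}).

By Corollary \ref{interior}, the composite $H^i_c(X_P)\to H^i(\partial X)\to H^i(X_P)$ is an isomorphism on $\m_M$-parts. This defines the summand $B^i_J(A)$. The terms $E_2^{a,b}$ vanish unless $a,b\leq2$. Hence $B^i_J=0$ for $i>4$, and $B^4_J=E_2^{2,2}$. To get the surjection, project to $g=1$, take the trace to the tame level of $\Phi$, tensor with $R$, and untwist by $\eta_R\circ\det$. The assertion about $\theta$ is the last part of Lemma \ref{lie}.
\end{proof}

\begin{thm}[{\cite[\S2.2]{AHTW26}}]\label{vanishing}
Let $\ell\neq p$ split in $K$. Let $\Delta_\ell$ be the spherical operator for $G(\Q_\ell)=\GL_4(\Q_\ell)$ with Satake transform $\prod_{i\neq j}(X_i/X_j-\ell)$. There are positive integers $C_1,C_2$ such that $C_1\Delta_\ell^{C_2}$ kills $H^i(X',\cO_L/\varpi_L^r)$ for all $i<4$, all $r$, and all locally symmetric spaces $X'$ for $G$ of neat product level that is hyperspecial at $\ell$.
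\end{thm}

The theorem is stated there for the similitude group; at suitable levels $X'$ is a union of components of its Shimura variety. By Hochschild--Serre, a fixed power of $C_1\Delta_\ell$ kills $H^{<4}(X,-)$ on all finite smooth $\cO_L[I]$-modules. By duality it also kills $H_c^{>4}(X,-)$. The unit ball in a Banach space of distributions is an inverse limit of such modules.

Fix a split prime $\ell\notin S$. No two Frobenius eigenvalues of $\rho_1\oplus\rho_2$ above $\ell$ have ratio $\ell$. For two eigenvalues of the same summand this is because local components of cusp forms are generic. For the other pairs it holds because $m$ is large. So $\Delta_\ell\notin\mt$. With coefficients in $\cD(\ct_{J,A})$ or $\coker\theta$, we conclude that
\begin{equation}\label{van}
H^i(X,-)_\mt=0\quad(i<4),\qquad H^i_c(X,-)_\mt=0\quad(i>4).
\end{equation}

Put $\cN_J=H^4(X,\cD(\ct_{J,\Rt}))_\mt$. Put $\cN^\cl=H^4(X,\coker\theta)_\mt$, formed over $\Rt/w$. Let $\TT_J$ and $\TT^\cl$ be the $\Rt$-algebras generated by the Hecke operators on these modules. By (\ref{van}), the minimal complexes start in degree $4$. So $\cN_J$ is torsion-free over $\Rt$, and $\cN^\cl$ is torsion-free over $\Rt/w$. Moreover, restriction to the boundary is surjective in degree $4$ and injective in degree $5$. Proposition \ref{summand} now gives surjections
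\[
\mathrm{pr}:\cN_J\longrightarrow\cM_J,
\]
and a local homomorphism $\TT_\emptyset\to\EE$.

\subsection{Classical Points}
Let $\TT$ be $\TT_J$ or $\TT^\cl$, and assume that it is non-zero. Let $\delta_i:K_p^\times\to\TT^\times$ be the parameter of the character $t\mapsto\ct_{J,\Rt}(t)U_t^{-1}$, where $J=\emptyset$ for $\TT^\cl$.

\begin{prop}\label{dense}
The ring $\TT$ is the completed local ring at a point $x_0$ of a reduced affinoid $\cX$. Each component of $\cX$ is finite and surjective over a polydisc of weights (inside $w=0$ for $\TT^\cl$). There is a continuous pseudocharacter $\tr:G_K\to\cO(\cX)$ of dimension four matching the Hecke operators. At a Zariski dense set of points, its representation is de Rham at $\pri$, with the same weights as the $\delta_i$. For $\TT_J$ it is also strictly trianguline at these points, with parameter $(\delta_i|_{K_\pri^\times})$.
\end{prop}

\begin{proof}
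Use (F1) to spread out the $\mt$-parts of the cohomology of $X$ and $\partial X$ over a small polydisc, with $x_0$ the only point above the centre. Let $\cO(\cX)$ be the Hecke algebra of $H^4(X)$. After shrinking, this module is torsion-free, which gives the assertion about components.

The boundary part is torsion. Otherwise, by (F2), a component through $x_0$ would have a dense set of classical boundary eigensystems. A cuspidal Bianchi contribution needs a parallel weight for $M$. By Kostant's theorem this confines the weight to finitely many hyperplanes, none equal to $w=0$. All other boundary eigensystems have Galois representations with a one-dimensional constituent. Their traces interpolate \cite[Prop.~7.1.1]{Che04}, and come from a representation on a proper cover \cite[Lemma 7.8.11]{BC09}. Having a one-dimensional constituent is a closed condition there, since flag varieties are proper. It fails for $\rho_1\oplus\rho_2$, a contradiction.

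So at a dense set of very regular weights the fibre consists of classical interior classes, which are cuspidal. The spherical operators act semisimply on them. The $U_t$ act through Jacquet modules of constituents of principal series. The inducing characters are regular for the Weyl group. Indeed, their components have widely separated valuations, apart from the middle two for $\TT^\cl$. Those two are distinct near $x_0$ because $\bar\delta_2/\bar\delta_3$ is not algebraic. Hence the $U_t$ act semisimply too. A nilpotent Hecke operator thus vanishes on a dense set of fibres of a torsion-free module, so $\cX$ is reduced (this is Chenevier's argument).

Let $\pi$ be one of these cuspidal representations. By \cite[Thm.~2.3.3]{ACC23} it has a Galois representation that is de Rham with the stated weights, and the traces interpolate as before. This representation is built from Shin's weak base change $\Pi$ of $\pi$ to $\GL_4$. It is compatible with $\Pi_\pri$ up to semisimplification by \cite{Car14}.

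We claim that the cuspidal support of $\Pi_\pri$ consists of the four characters $\mu_i$ obtained from the inducing character of $\pi_p$. For split $p$ this is part of Shin's theorem. Otherwise we use a standard comparison of functional equations. Let $\omega$ be a Hecke character of $K$. The doubling $\gamma$-factors of $\pi\times\omega$ are multiplicative under induction and satisfy the global functional equation \cite{LR05}. So their ratios with the $\gamma$-factors of $\Pi\otimes\omega$ have product $1$, over a finite set of places. The zeros and poles of the ratio at a prime $q$ form finitely many progressions of step $2\pi i/\log q$. Those at infinity have bounded imaginary part. Hence the ratio at $p$ has no zeros or poles. The divisor of $\gamma(s,\Pi_\pri\otimes\omega_\pri)$ determines the multiset of characters $\mu$ in the cuspidal support with $\mu\omega_\pri$ unramified. Varying $\omega$ proves the claim.

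With our normalisations, $\mu_i|\cdot|^{-3/2}$ is the smooth part of $\delta_i$. For $\TT_J$, the valuations of the $\delta_i(\varpi_\pri)$ are bounded and all gaps between weights are large. Weak admissibility forces the refinement $(\mu_1,\dots,\mu_4)$ to be non-critical. Its triangulation therefore has parameter $(\delta_i)$. It is strict because the $\mu_i$ are distinct.
\end{proof}

\section{Factorising the Weight}

\subsection{A Category of Galois Modules}
By \cite[Lemma 7.8.11]{BC09} there is a proper surjection $\cX'\to\cX$ on which $\tr$ is the trace of a locally free representation $r$, semisimple on a dense open set. Here $\cX'$ is reduced and each component dominates the polydisc. For $\TT_J$ we modify $\cX'$ further using \cite[Cor.~6.3.10]{KPX14}. Then $D_{\mathrm{rig}}(r|_{G_\pri})[1/\bt]$, where $\bt$ is Fontaine's element, has a filtration whose graded pieces are locally the rank one modules attached to $\delta_1,\dots,\delta_4$.

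A \emph{test representation} is the specialisation of $r$ to an Artinian quotient of $\widehat\cO_{\cX',x'}$, for a point $x'$ above $x_0$. Let $\cC(\TT)$ be the category of $\TT[G_K]$-subquotients of finite sums of test representations. Its simple objects are $\rho_1$ and $\rho_2$, which are not isomorphic as their weights differ.

For an Artinian quotient $\TT'$ of $\TT$, let $\mathcal R'$ be the quotient of $\TT'[G_K]$ by the ideal of those $y$ with $\tr(yg)=0$ for all $g$. Let $e\in\mathcal R'$ be an idempotent lifting a rank one idempotent of $\mathrm{End}(\rho_1)$ and killing $\rho_2$. Then $e\mathcal R'e=\TT'$ by \cite[Thm.~1.4.4]{BC09}. We choose $e$ compatibly as $\TT'$ varies and put $W(\TT')=\mathcal R'e$. Up to isomorphism, this module depends only on the pseudocharacter over $\TT'$.

\begin{lem}\label{free}
The module $W(\TT')$ lies in $\cC(\TT)$. Let $F$ be an exact $\TT$-linear functor from $\cC(\TT)$ to finite length $\TT$-modules, with $F(\rho_2)=0$. Then $F(W(\TT'))$ is free over $\TT'$ of rank $d=\dim F(\rho_1)$.
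\end{lem}
\begin{proof}
As $\cX$ is reduced, the theorem on formal functions shows that $\TT$ injects into $\prod_{x'}\widehat\cO_{\cX',x'}$. By Chevalley's lemma, $\ker(\TT\to\TT')$ contains the kernel of the map to some finite product $A$ of Artinian quotients of these rings. So the image of $\TT[G_K]$ in $M_4(A)$ surjects onto $\mathcal R'$. This proves the first claim.

The multiplicity of $\rho_1$ in an $\mathcal R'$-module $W$ is the length of $eW$. It is $\mathrm{length}(\TT')$ for $W(\TT')$, and $1$ for $W(\TT')\otimes_{\TT'}L$. So $F(W(\TT'))$ has $d$ generators and length $d\cdot\mathrm{length}(\TT')$.
\end{proof}

\subsection{Fontaine's Operator}
Put $\bD(W)=D_{\mathrm{rig}}(W|_{G_\pri})[1/\bt]$. Let $\bP$ be the $\sigma$-component of Fontaine's functor $D_{\mathrm{pdR}}$. We recall the following from \cite[\S\S3.1--3.3]{BHS19}. After inverting $\bt$, $(\varphi,\Gamma)$-modules form an abelian category, and two characters give isomorphic objects exactly when their ratio is algebraic. The functor $\bP$ is exact on subquotients of the $\bD(W)$, and carries a nilpotent operator $\nu$ that vanishes on de Rham representations. The space $\bP(W)$ has a Hodge filtration, exact in $W$, on whose graded pieces $\nu$ is the nilpotent part of the Sen operator. We choose the sign so that $\nu=x$ for a character of $\sigma$-weight $h+x$, with $h\in\Z$ and $x$ nilpotent. Define
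\[
\bG(W)=\Fil^m\bP(W),\qquad\bH(W)=\Fil^{m+k+1}\bP(W).
\]
By (\ref{weights}), these functors kill $\rho_2$, and have dimensions $2$ and $1$ on $\rho_1$. We say that a $\TT$-linear $(\varphi,\Gamma)$-module has \emph{type $\delta$} if its twist by $\delta^{-1}$ is a direct sum of copies of the trivial object. This property passes to $\TT$-linear subquotients.

\begin{lem}\label{filtration}
For $W\in\cC(\TT_J)$ there is a $\TT_J$-stable filtration $0=F_0\subset\dots\subset F_4=\bD(W)$ such that:
\begin{itemize}
\item[(i)] $F_i/F_{i-1}$ has type $\delta_i$, and $\nu=x_i$ on both $\bP(F_i/F_{i-1})$ and $\gr^{h_i}\bP(W)$;
\item[(ii)] $\bG(W)\subset\bP(F_3)$;
\item[(iii)] if $\sigma\in J$, then $\bH(W)\subset\bP(F_2)$.
\end{itemize}
If $\Phi$ is regular, the filtration is unique and exact in $W$, and depends only on the underlying Galois module.
\end{lem}
\begin{proof}
The three properties pass to sums and subquotients, with the induced filtrations. So we consider test representations. Part (i) follows from the choice of $\cX'$, and from the fact that the Sen weights of $r$ are the $h_i+x_i$, by density.

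For the rest, pass to the limit over the Artinian quotients of $\widehat\cO_{\cX',x'}$. The modules $\bP(F_i/F_{i-1})$ become free over this ring, in which the $x_i-x_j$ are not zero divisors for $i\neq j$. The operator $(\nu-x_2)(\nu-x_3)$ kills $\bG$ and is injective on $\bP(F_4/F_3)$. This gives (ii). If $\sigma\in J$, then $\bH=\gr^{h_2}\bP$. It is killed by $\nu-x_2$, which is injective on $\bP(F_3/F_2)$. This gives (iii).

If $\Phi$ is regular, different graded pieces have no common simple constituent. This gives the last statement.
\end{proof}

\begin{lem}\label{derham}
For $W\in\cC(\TT^\cl)$ we have $\nu=x_3$ on $\bG(W)$.
\end{lem}
\begin{proof}
Let $\nabla$ be the generator of $\Lie\Gamma$, acting on the $\sigma$-component of $D_{\mathrm{dif}}^+(r|_{G_\pri})/\bt^{k+2}$. At a sufficiently large finite cyclotomic level, this module is locally free on $\cX'$ and compatible with base change. The eigenvalues of $\nabla$ are the $j-h_i-x_i$ for $1\leq i\leq4$ and $0\leq j\leq k+1$. Since $w=0$, those for $(i,j)=(2,0)$ and $(3,k+1)$ coincide. At de Rham points $\nabla$ is semisimple. By density,
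\[
\prod_{(i,j)\neq(2,0)}(\nabla+h_i+x_i-j)=0
\]
on $\cX'$, and hence for every $W\in\cC(\TT^\cl)$. The generalised eigenspace for $-m$ is a scalar extension of $\bt^{-m}\bG(W)$, on which $\nabla=-m-\nu$. Every factor is invertible there except the one for $(3,k+1)$, which is $x_3-\nu$.
\end{proof}

\subsection{The Factorisation}
Apply $\bH\subset\bG$ to the modules $W(\TT')$ for the Artinian quotients of $\TT_\emptyset$, and take the limit. By Lemma \ref{free} we obtain a free $\TT_\emptyset$-module $\bG$ with a basis $\mathbf g,\mathbf h$, where $\mathbf h$ generates $\bH$. By Lemma \ref{filtration}(i),
\begin{equation}\label{nu}
(\nu-x_3)\mathbf h=0,\qquad(\nu-x_3)\mathbf g=c_0\mathbf h-w\mathbf g
\end{equation}
for some $c_0\in\TT_\emptyset$. As $\rho_1$ is de Rham, $c_0$ is not a unit.

\begin{lem}\label{kills}
The element $c_0$ kills $\cM^\sigma$.
\end{lem}
\begin{proof}
Work over $\Rt/w$. The cokernel of $\theta$ on $H^4(X,-)_\mt$ injects into $\cN^\cl$, and it surjects onto $\cM^\sigma$ by Proposition \ref{summand}. So the image of $\TT_\emptyset$ in $\mathrm{End}(\cM^\sigma)$ is also a quotient of $\TT^\cl$, with the same pseudocharacter. It is Artinian, and Lemma \ref{derham} shows that $c_0$ vanishes in it.
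\end{proof}

\begin{thm}\label{key}
Let $\Phi$ be regular. There are $b_\sigma,c_\sigma\in\EE$, with $c_\sigma$ a non-unit and $w_\sigma=b_\sigma c_\sigma$, such that:
\begin{itemize}
\item[(i)] $b_\sigma$ is a unit if and only if $\Phi$ is not $\sigma$-critical;
\item[(ii)] in that case $\cM_J=0$ whenever $\sigma\in J$;
\item[(iii)] in all cases $\ker(\cM\to\cM^\sigma)=c_\sigma\cM$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{filtration}(ii) gives a natural map $q:\bG\to\bP(F_3/F_2)$. For $\rho_1$ we have $\bG=\bP$, and $\bP(F_2)$ is the refinement line. By Lemma \ref{free}, in the limit $q$ is a surjection onto a free $\TT_\emptyset$-module of rank one. Choose a basis of it and put $b=q(\mathbf h)$ and $b'=q(\mathbf g)$. Then $b$ is a unit exactly when $\Phi$ is not $\sigma$-critical.

Since $q\circ(\nu-x_3)=0$, equation (\ref{nu}) gives $wb'=c_0b$. Choose $u,u'$ with $ub+u'b'=1$, and set $c=uw+u'c_0$. Then
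\[
w=bc,\qquad(c)=(w,c_0).
\]
Let $b_\sigma,c_\sigma$ be the images of $b,c$ in $\EE$. This proves (i).

If $\sigma\in J$ and $\cM_J\neq0$, then $\TT_J\neq0$. Lemma \ref{filtration}(iii) for $\rho_1$ then says that $\Phi$ is $\sigma$-critical. This proves (ii).

For (iii), Lemma \ref{kills} shows that $c_\sigma$ kills $\cM^\sigma$. For the other inclusion, we show that $\theta_\sigma(\cM_\sigma)$ lies in the image of $c_\sigma\cM$ in $\cM/w_\sigma$. Any element of $\cM_\sigma$ is $\mathrm{pr}(y')$ for some $y'\in\cN_\sigma$ whose restriction to the boundary lies in $B^4_\sigma(\Rt)$. Consider
\[
\bar y=\theta(y'\bmod w)\in H^4(X,\cD(\ct_{\emptyset,\Rt/w}))_\mt .
\]
The obstruction to lifting $\bar y$ to $\cN_\emptyset$ lies in $H^5(X,\cD(\ct_{\emptyset,\Rt}))_\mt$, which injects into boundary cohomology. Its image there lies in $B^5_\emptyset(\Rt)=0$. So $\bar y$ lifts to some $y\in\cN_\emptyset$.

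The Hecke algebra of the module generated by $\bar y$ is a quotient of both $\TT_\emptyset$ and $\TT_\sigma$. If $\TT'$ is an Artinian quotient of it, then $W(\TT')$ lies in $\cC(\TT_\sigma)$. So $b=0$ in $\TT'$ by Lemma \ref{filtration}(iii). Hence $b\bar y=0$, that is, $by\in w\cN_\emptyset=bc\,\cN_\emptyset$. As $\cN_\emptyset$ is torsion-free, $w$ and therefore $b$ act injectively on it. Thus $y\in c\,\cN_\emptyset$, and applying $\mathrm{pr}$ finishes the proof.
\end{proof}

\section{The Control Theorem}

\subsection{The Regular Case}
\begin{prop}\label{plane}
If $\Phi$ is regular, then $\cM$ is free of rank one over $\EE$. Moreover $\EE\cong L[[X_1,X_2]]/(f)$ for some $f\neq0$, with $X_1,X_2$ mapping to $c_\sigma,c_\sbar$.
\end{prop}
\begin{proof}
Apply Theorem \ref{key} to both embeddings. By (\ref{classical}), $\cM/(c_\sigma,c_\sbar)\cM=H^2_\cl$ is a line. By Nakayama's lemma the faithful $\EE$-module $\cM$ is cyclic. So $\cM\cong\EE$, and the maximal ideal $\m_\EE$ is $(c_\sigma,c_\sbar)$. By Proposition \ref{cm}, the kernel of $L[[X_1,X_2]]\to\EE$ is unmixed of height one. It is therefore principal.
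\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $H^i=H^i_c(Y,\cD(\chi))_\m$. By Proposition \ref{cm}, the dual of $H^1$ is $\Ext^1_R(\cM,R)\otimes_RL$ as a Hecke module. By Proposition \ref{plane}, $\Ext^1_R(\cM,R)$ is the canonical module of the Gorenstein ring $\EE$, so it is isomorphic to $\EE$. Hence $H^1[\m]$ is dual to $\EE/\m_\EE=L$. This proves (i).

If (a) holds, Theorem \ref{key}(ii) and Proposition \ref{cm} show that the first two modules in (\ref{bgg}) have no cohomology at $\m$. This gives (b). Clearly (b) implies (c).

Assume (c). By (i), the kernel of $H^1\to H^1_\cl$ contains no eigenvector, so this map is an isomorphism. As $\dim H^2=\dim H^1$, the surjection $H^2\to H^2_\cl$ is an isomorphism too. Thus $\m_\EE=(w_\sigma,w_\sbar)$. One of these generators, say $w_\sbar$, is not in $\m_\EE^2$. Then $b_\sbar$ is a unit, so $\Phi$ is not $\sbar$-critical and $\cM_\sbar=\cM_\Sigma=0$. Now (\ref{bgg}) gives an exact sequence
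\[
H^1\to H^1_\cl\to\cM_\sigma\otimes_RL\to H^2\to H^2_\cl .
\]
So $\cM_\sigma=0$, and Theorem \ref{key}(iii) gives $c_\sigma\EE=w_\sigma\EE=b_\sigma c_\sigma\EE$. We have $c_\sigma\neq0$, because $\cM^\sigma$ has finite length and $\cM$ does not. Hence $b_\sigma$ is a unit, which proves (a).
\end{proof}

Any further commuting Hecke operator acts on $\cM\cong\EE$ through $\EE$. So it has the same eigenvalue on $H^1[\m]$ as on $\Phi$, and the eigenline does not depend on $S$.

\subsection{The Case of Scalar Frobenius}
\begin{proof}[Proof of Theorem \ref{C}]
Here $v(a_\pri)=(k+1)/e_\pri$. In weight $\chi_\Sigma$, the integrally normalised $U_\pri$-eigenvalue would have valuation $-(k+1)/e_\pri$, so $\cM_\Sigma=0$. By (\ref{bgg}), the kernel of specialisation is therefore
\[
H^1_c(Y,\cD(\chi_\sigma))_\m\oplus H^1_c(Y,\cD(\chi_\sbar))_\m .
\]
By Proposition \ref{cm} and symmetry, it suffices to prove that $\cM_\sigma\neq0$.

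Suppose that $\cM_\sigma=0$. Then $\cM/w\cM=\cM^\sigma$ has finite length, so $w$ is injective on the Cohen--Macaulay module $\cM$. Also $c_0\cM\subset w\cM$ by Lemma \ref{kills}. For large $j$ put $\cM'=\cM/\m_\EE^j\cM$. Let $\TT'$ be the image of $\TT_\emptyset$ in $\mathrm{End}(\cM')$, and put $W=W(\TT')\otimes_{\TT'}\cM'$. Choose a filtration of $\bD(W)$ as in Lemma \ref{filtration}.

The pseudocharacter acts by scalars on $H^2_\cl$, so there is a surjection $\pi:W\to\rho_1\otimes_LH^2_\cl$. For large $j$ it kills $W[w]$. Indeed, this can be checked after applying $e$, and $e(W[w])=\cM'[w]$ maps to zero in $H^2_\cl$ by the Artin--Rees lemma. Define
\[
F'=\pi\big(\{z\in\bD(W):wz\in F_2\}\big).
\]
Then $F'$ is a subquotient of $F_2$. It has no constituent $\bar\delta_2$, so it has type $\delta_1$.

On $H^2_\cl$ we have $U_\pri=a_\pri(1+u)$ with $u$ nilpotent and non-zero. The character $\delta_1$ acts there as $\bar\delta_1$ times the unramified character with value $1+u$. On the other hand, Frobenius is scalar, so $\bD(\rho_1\otimes H^2_\cl)$ has type $\bar\delta_1$. Thus $F'$ has both types. Comparing the linearised Frobenius on the $\Gamma$-invariants of $F'(\bar\delta_1^{-1})$ gives $uF'=0$.

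Now let $y\in\cM$, and write $c_0y=wy'$. By Lemma \ref{filtration}, $\nu-x_3$ maps $\bG(W)$ into $\bP(F_2)$. So (\ref{nu}) shows that $w(\mathbf h\otimes y'-\mathbf g\otimes y)\in\bP(F_2)$. Hence $\pi(\mathbf h\otimes y'-\mathbf g\otimes y)$ lies in $\bP(F')$ and is killed by $u$. It follows that $u$ kills the image of every $y$ in $H^2_\cl$, a contradiction.
\end{proof}

\section{The $p$-adic $L$-function}

\subsection{Evaluating at $\{0\}-\{\infty\}$}
An overconvergent symbol $\Psi$ has one component $\Psi_i$ for each ideal class. Williams restricts the distributions $\Psi_i(\{0\}-\{\infty\})$ to $\cO_p^\times$, and assembles them into a distribution $\Mel(\Psi)$ on $\Cl(K,p^\infty)$. If $\Psi$ specialises to zero, then $L$-values cannot show that $\Mel(\Psi)\neq0$. We use instead a generation argument, in the spirit of \cite{Ste85}.

\begin{prop}\label{mellin}
For any refined newform, $\Mel$ is injective on $H^1_c(Y,\cD(\chi))[\m]$.
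\end{prop}

\begin{proof}
A symbol $\Psi$ is a $\GL_2(K)$-equivariant family of distributions $\Psi(d,g)$ on $g_p\cB\subset\mathbb P^1(K_p)$, for $d\in\mathrm{Div}^0(\mathbb P^1(K))$ and $g\in\GL_2(\A_{K,f})$. If $U_t\Psi=\Psi$ for all $t$, these are compatible with subdivision. They therefore glue to distributions $\Psi(d,g^p)$ on all of $\mathbb P^1(K_p)$.

An \emph{axis} is a set $\{z:z_\pri=a\}$, with $\pri|p$ and $a\in\mathbb P^1(K)$. Let $\cD_{\mathrm{ax}}$ be the span of the distributions supported on an axis. It contains every distribution supported on a finite union of axes. This follows from Hahn--Banach, since the germs of functions along the union form a closed subspace of the sum of the spaces of germs along each axis.

Suppose that $\Mel(\Psi)=0$. Then $\Psi(\{0\}-\{\infty\},g^p)$ vanishes on $\cO_p^\times$ for every diagonal $g^p$. By equivariance under the rational torus it vanishes on $K_p^\times$, so it lies in $\cD_{\mathrm{ax}}$. Fix a diagonal $g^p$, and let $\Gamma\subset\SL_2(K)$ be the $p$-arithmetic group stabilising its class modulo the tame level. The cocycle
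\[
\gamma\longmapsto\Psi(\{\gamma\infty\}-\{\infty\},g^p)
\]
takes values in $\cD_{\mathrm{ax}}$ on the upper and lower unipotent elements of $\Gamma$. As $\cO_K[1/p]$ has infinitely many units, these generate a subgroup of finite index, by the theorem of Vaserstein and Liehl \cite{Vas72}, \cite{Lie81}. So the cocycle takes values in $\cD_{\mathrm{ax}}$ on a neat subgroup $\Gamma'$ of finite index in $\Gamma\cap I$.

We claim that $H^1(\Gamma',\cD_{\mathrm{ax}})=0$. Let $\cD_0$ consist of the distributions with finite support in $\prod_{\pri|p}\mathbb P^1(K)$. Distinct axes meet only in such points. So $\cD_0$ and $\cD_{\mathrm{ax}}/\cD_0$ are direct sums of modules $\Z[\Gamma']\otimes_{\Z[\Gamma'']}V$, where $\Gamma''$ is trivial or the stabiliser of a cusp. Let $\overline{\mathcal H}$ be the Borel--Serre bordification of hyperbolic space. By Poincar\'e duality, the $H^1$ of such a module is $H_2(\Gamma''\backslash\overline{\mathcal H},\partial;V)$. This vanishes, because one boundary component is homotopy equivalent to the whole space and the others are contractible. The claim follows.

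Diagonal elements $g^p$ represent every component of $Y$. So $\Psi$ maps to zero in $H^1(Y,\cD(\chi))$, and $\Psi=0$ by Corollary \ref{interior}.
\end{proof}

\subsection{Constructing the $p$-adic $L$-function}
Let $\phi_\Phi/\Omega_\Phi$ be the modular symbol of $\Phi$, divided by a period so that it is defined over $L$. The following is the precise form of Theorem \ref{B}.

\begin{thm}\label{main}
Let $\Phi$ be a regular refined newform of weight $(k,k)$. Let $\Psi$ span its overconvergent eigenspace, and put $\mu_p=\Mel(\Psi)$. Then $\mu_p$ is non-zero and $(e_\pri v(a_\pri))_{\pri|p}$-admissible. Let $\varphi$ be a Grossencharacter of conductor dividing $p^\infty$ and infinity type $(0,0)\leq(q,r)\leq(k,k)$.
\begin{itemize}
\item[(i)] If $\Phi$ is not $\sigma$-critical for either $\sigma$, there is a unique choice of $\Psi$ lifting $\phi_\Phi/\Omega_\Phi$. For this choice,
\[
\mu_p(\varphi_{p-\mathrm{fin}})=\Big(\prod_{\pri|p}Z_\pri(\varphi)\Big)\,A(\Phi,\varphi)\,\frac{\Lambda(\Phi,\varphi)}{\Omega_\Phi}.
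\]
Here $\Lambda$ is the normalised $L$-function. The Euler factors $Z_\pri(\varphi)$ and the explicit non-zero constant $A(\Phi,\varphi)$ are those of \cite[Thm.~7.4]{Wil17}.
\item[(ii)] If $\Phi$ is $\sigma$-critical for some $\sigma$, then $\mu_p(\varphi_{p-\mathrm{fin}})=0$.
\end{itemize}
\end{thm}

\begin{proof}
The eigenspace is a line by Theorem \ref{A}(i), and $\mu_p\neq0$ by Proposition \ref{mellin}. The growth estimates of \cite[\S\S5--6]{Wil17} hold for any eigensymbol with non-zero $U_\pri$-eigenvalues. The computation in \cite[\S7]{Wil17} uses only the relations $U_\pri\Psi=a_\pri\Psi$ to express $\mu_p(\varphi_{p-\mathrm{fin}})$ linearly in the specialisation of $\Psi$. For $\phi_\Phi/\Omega_\Phi$ it gives the value in (i). By Theorem \ref{A}(ii), the specialisation is non-zero in case (i) and zero in case (ii).
\end{proof}

\begin{cor}
Let $E/K$ be a modular elliptic curve without complex multiplication and with good reduction above $p$. If $p$ is not split, assume that the reduction is ordinary. Then Theorem \ref{main}(i) applies to every $p$-stabilisation of $E$.
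\end{cor}
\begin{proof}
The Hecke polynomials have distinct roots. Only the non-unit root at an ordinary prime $\pri$ violates (\ref{small}). Its refinement is defined with coefficients in $\Q_p$. So if it is critical for one embedding inducing $\pri$, it is critical for all of them, and $\rho|_{G_\pri}$ splits. By Serre--Tate theory, $E$ would then have complex multiplication \cite[IV, A.2.4]{Ser68}.
\end{proof}

\end{document}
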